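\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{cite}

\newcommand{\td}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Local rigidity of quasi-Einstein metrics on a two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-quasi-Einstein structures on a two-sphere have been classified except when $0<m<2$. We prove that throughout this range, and for every cosmological constant, the axi-symmetric structures are rigid. The non-trivial ones have no infinitesimal deformations other than those tangent to the known hypergeometric family, and any solution sufficiently close to an axi-symmetric one is itself axi-symmetric. In particular no continuous deformation of the extreme Kerr horizon, with $m$ and the cosmological constant allowed to vary, can break the symmetry. The proof uses a monotonicity formula which deals with all Fourier modes at once.
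\end{abstract}

\maketitle

\section{Introduction}
An $m$-quasi-Einstein structure on a manifold $M$ consists of a Riemannian metric $g$ and a vector field $X$ satisfying
\begin{equation}
\label{QEE}
\mathrm{Ric}(g)=\frac{1}{m}X^\flat\otimes X^\flat-\frac12\Lie_Xg+\lambda g
\end{equation}
for constants $m\neq0$ and $\lambda$. It is called trivial if $X=0$, and axi-symmetric if $g$ and $X$ are invariant under a non-trivial circle action. For $m=2$ the solutions are the cross-sections of vacuum extremal horizons with cosmological constant $\lambda$.

Colling, Dunajski, Kunduri and Lucietti \cite[Theorem 1.1]{CDKL} found all axi-symmetric solutions on $M=S^2$ with $\td X^\flat\not\equiv0$. Those with $\td X^\flat\equiv0$ are trivial \cite{CSW}. For $m>0$ the non-trivial ones are, after reversing the angular coordinate of \cite{CDKL},
\begin{equation}
\label{model}
g=\frac{\td x^2}{B}+B\,\td\phi^2,\qquad
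X^\flat=-\frac{m}{\Gamma}\big(x\,\td x+B\,\td\phi\big),\qquad
B=c\,\Gamma^{-m/2}F-\frac{\lambda\,\Gamma}{m+1},
\end{equation}
where $\Gamma=1+x^2$ and $F(x)={}_2F_1(-\frac12,-\frac m2,\frac12,-x^2)$. The constant $c$ ranges over an open interval of positive numbers which depends on $m$ and $\lambda$. The even function $B$ is positive between two simple zeros $x=\pm a$, which are the poles of the sphere, and $\phi$ has period $4\pi/|B'(a)|$.

Are there any other solutions on $S^2$? Dunajski and Lucietti \cite{DL} proved that every solution is axi-symmetric if $m=2$, and Colling and Dunajski \cite[Corollary 1.2]{CD} extended this to all $m\notin(0,2)$. Both proofs integrate an identity for a candidate Killing vector, whose origin for $m=2$ is explained in \cite{KS}. When $0<m<2$ the integrand is an indefinite quadratic form. To our knowledge it has not been known in this range whether solutions without symmetry branch off the family (\ref{model}). We shall show that they do not.

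An \emph{infinitesimal deformation} of $(g,X)$ is a smooth solution $(\dot g,\dot X)$ to the linearisation of (\ref{QEE}) with $m$ and $\lambda$ fixed. It is \emph{pure gauge} if it equals $(\Lie_Vg,\Lie_VX)$ for a smooth vector field $V$.

\begin{theorem}
\label{thm_lin}
Let $0<m\leq2$, let $\lambda$ be arbitrary, and let $(g,X)$ be any of the structures (\ref{model}) on $S^2$. Its infinitesimal deformations modulo pure gauge form a one-dimensional space, spanned by the variation of $c$.
\end{theorem}

The non-linear statement also covers the round spheres, from which the family (\ref{model}) emerges when $\lambda>0$. Let $\mathcal Q$ be the set of all $(g,X,m,\lambda)$ with $m\neq 0$ which solve (\ref{QEE}) on $S^2$, equipped with the $C^\infty$ topology.

\begin{theorem}
\label{thm_main}
The axi-symmetric structures form an open and closed subset of $\mathcal Q$.
\end{theorem}

\begin{cor}
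\label{cor_main}
If a connected subset of $\mathcal Q$ contains one axi-symmetric structure, for example one with $m\geq2$, then all of its members are axi-symmetric.
\end{cor}

These results fall short of a complete classification for $0<m<2$. They leave open the existence of components of $\mathcal Q$ which lie entirely over this interval and contain no axi-symmetric structure.

The closest earlier work concerns $m=2$. For $\lambda=0$, Jezierski and Kami\'nski \cite{JK} excluded all but finitely many Fourier modes of the linearised equation. Chru\'sciel, Szybka and Tod \cite{CST} dealt with the remaining modes and deduced the local uniqueness of the extreme Kerr horizon. Bahuaud, Gunasekaran, Kunduri and Woolgar \cite{BGKW} obtained partial results for $\lambda\neq0$, including a bound of eleven on the dimension of the solution space of the linearised equation when $\lambda>0$. The case $m=2$ of Theorem \ref{thm_lin} completes their analysis.

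Our argument does not separate the modes. In \S\ref{sec_general} we shall show that in a frame adapted to $X$ the scalar invariants of a solution obey a linear system with constant coefficients, in which $\lambda$ does not appear (Proposition \ref{prop_system}). A gauge invariant combination of their variations then satisfies a Cauchy--Riemann type equation (Lemma \ref{lem_theta} in \S\ref{sec_linear}). This equation has a monotone flux, with a sign determined by the concavity of the hypergeometric function $F$. Theorem \ref{thm_main} is deduced in \S\ref{sec_nonlinear}.

\section{General properties of the equation and of the known solutions}
\label{sec_general}
Throughout the paper we set
\[
\nu=\frac m2,\qquad \kappa=\nu(1-\nu).
\]
Thus $0<m\le2$ is equivalent to $\nu>0$ and $\kappa\geq0$.

\subsection{Prolongation}
Let $(g,X)$ solve (\ref{QEE}) with $m>0$ on an oriented surface with volume form $\epsilon$. We write $(\star\alpha)_b=\alpha^a\epsilon_{ab}$ for a one-form $\alpha$. Put
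\[
\omega=-\frac1mX^\flat,\qquad s=|\omega|^2,\qquad h=\frac{R-2\lambda}{m},\qquad \td\omega=w\,\epsilon,
\]
where $R$ is the scalar curvature. Then (\ref{QEE}) reads
\begin{equation}
\label{prol}
\nabla_a\omega_b=-\omega_a\omega_b+\tfrac12h\,g_{ab}+\tfrac12w\,\epsilon_{ab}.
\end{equation}
On the set where $X\neq0$ let $e_1,e_2$ be the frame dual to $\omega,\star\omega$, and define
\[
\D=e_1+ie_2,\qquad \sigma=s+\frac{\lambda}{m+1},\qquad U=h-2s+iw+(\nu+1)\sigma .
\]
The functions $\sigma$ and $U$ are smooth on the whole surface. The next proposition is a rearrangement of the prolonged system of \cite{NR,CDKL}. For $m=2$ its second equation is the equation for the complex curvature scalar in \cite{DKLS}.

\begin{prop}
\label{prop_system}
Wherever $X\neq0$ we have
\begin{equation}
\label{system}
\D\sigma=\overline U-(\nu+1)\sigma,\qquad \D U=-(\nu+2)U-\kappa\sigma,
\end{equation}
as well as
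\begin{equation}
\label{divlap}
\dv\D=1,\qquad \Delta\log s=-2(\nu+1)\re U+2\nu^2\sigma .
\end{equation}
\end{prop}
\begin{proof}
Contractions of (\ref{prol}) give
\begin{equation}
\label{contr}
\begin{aligned}
\td s&=(h-2s)\,\omega-w\star\!\omega, &\qquad \dv\omega&=h-s,\\
\omega^a\nabla_a\omega&=(\tfrac12h-s)\,\omega+\tfrac12w\star\!\omega, &\qquad \dv(\star\omega)&=-w.
\end{aligned}
\end{equation}
Substituting (\ref{prol}) and (\ref{contr}) into the Ricci identity
$\nabla^a\nabla_b\omega_a-\nabla_b\nabla^a\omega_a=\frac12R\,\omega_b$ yields
\begin{equation}
\label{prol2}
\td h+\star\td w+(h+R)\,\omega+3w\star\!\omega=0.
\end{equation}
Let $W=h+\frac{2\lambda}{m+1}+iw$, so that $h+R=(m+1)\re W$ and $U=W+(\nu-1)\sigma$. Since $\star\td w=e_1(w)\star\!\omega-e_2(w)\,\omega$, the formula for $\td s$ and (\ref{prol2}) become
\[
\D\sigma=\overline W-2\sigma,\qquad \D W=-(\nu+2)W-(\nu-1)\overline W,
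\]
which is (\ref{system}). The vector fields $e_1$ and $e_2$ are $g$-dual to $\omega/s$ and $\star\omega/s$, so (\ref{contr}) gives $\dv e_1=1$ and $\dv e_2=0$. Finally $\nabla\log s=\re(Z\D)$ with $Z=U-(\nu+1)\sigma$. Therefore $\Delta\log s=\re(\D Z+Z)$, and we evaluate this using (\ref{system}).
\end{proof}

\subsection{The axi-symmetric solutions}
From now until the end of \S\ref{sec_linear}, $(g,X)$ is given by (\ref{model}) with $0<m\leq2$ and $\epsilon=\td x\wedge\td\phi$. A prime denotes $\td/\td x$. The function $x$ is a Hamiltonian for the circle action, so it is smooth on $S^2$. We have $s=B/\Gamma$ and
\begin{equation}
\label{background}
\D=(x-i)\Big(\p_x+\frac iB\p_\phi\Big),\qquad \sigma=c\,\Gamma^{-\nu-1}F,\qquad U=(x+i)\sigma'+(\nu+1)\sigma .
\end{equation}
The function $F$ is even, with $F(0)=1$ and $xF'-F=-\Gamma^{\nu}$, see \cite[\S4.1]{CDKL}. Hence
\begin{equation}
\label{concave}
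F''=-2\nu\,\Gamma^{\nu-1}<0,\qquad \big(\Gamma^{\nu+2}\sigma'\big)'=-(4\nu+2)\,cF .
\end{equation}

\begin{lemma}
\label{lem_U}
On $[-a,a]$ we have $x\sigma'<0$ for $x\neq0$, and $\sigma''(0)=-(4\nu+2)c$. Moreover $|U|>|\sigma|$ on the whole of this interval.
\end{lemma}
\begin{proof}
By (\ref{concave}), $F'<0$ for $x>0$, and so $\Gamma^{\nu+2}\sigma'$ is convex on $[0,a]$. It vanishes at $x=0$, and it is negative at $x=a$, where $\sigma'=B'/\Gamma$. It is therefore negative on $(0,a]$. As $\sigma$ is even this proves the first claim, and $\sigma''(0)$ is read off from (\ref{concave}). Next
\[
|U|^2-\sigma^2=\Gamma\sigma'^2+2(\nu+1)x\sigma\sigma'+\nu(\nu+2)\sigma^2
=c\,\Gamma^{-\nu}\sigma'F'+\nu(\nu+2)\sigma^2 .
\]
The first term on the right is positive for $x\neq0$, and the second is positive at $x=0$.
\end{proof}

The following lemma is where the restriction $m\leq 2$ is used.

\begin{lemma}
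\label{lem_q}
The function $N=\sigma'U-\sigma U'$ has no zeros on $[-a,a]$. The function
\[
q=\frac{U'\,\overline N}{(x-i)\,\sigma' N}
\]
differs from $1/x$ by a smooth function on $[-a,a]$, and $\im q<0$.
\end{lemma}
\begin{proof}
Set
\[
E=|U|^2+\kappa\sigma^2,\qquad P=E+\sigma U,\qquad L=(\nu+2)U+\kappa\sigma .
\]
Equations (\ref{system}) give $(x-i)U'=-L$ and $(x-i)N=P$. By Lemma \ref{lem_U},
\begin{equation}
\label{Ebound}
E-|\sigma U|>\kappa\sigma^2\geq0 .
\end{equation}
Thus $P$ and $N$ do not vanish, and
\[
q=-\frac{L\,\overline P^{\,2}}{\Gamma\,\sigma'\,|P|^2}.
\]
At $x=0$ the number $P$ is real and $L=(4\nu+2)c=-\sigma''$. Since $x=0$ is the only zero of $\sigma'$, it follows that $q-1/x$ is smooth. Expanding $\overline P=E+\sigma\overline U$ and using $\im U=\sigma'$ we find $\im(L\overline P^{\,2})=\sigma'\,\Pi$, where
\begin{align*}
\Pi&=(\nu+2)\big(E^2-\sigma^2|U|^2\big)-2\kappa\sigma^2\big(E+\sigma\re U\big)\\
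&\geq\big(E+|\sigma U|\big)\Big((\nu+2)\big(E-|\sigma U|\big)-2\kappa\sigma^2\Big).
\end{align*}
This is positive by (\ref{Ebound}). Therefore $\im q=-\Pi/(\Gamma|P|^2)<0$.
\end{proof}

\section{The linearised equation}
\label{sec_linear}
Let $(\dot g,\dot X)$ be an infinitesimal deformation of (\ref{model}). A dot will denote the induced variation of any quantity built from $g$ and $X$. The identities of Proposition \ref{prop_system} are differential consequences of (\ref{QEE}), so their linearisations hold away from the poles. Averaging over the circle action splits a deformation into an invariant one and one with zero average, and we shall treat these in turn.

\subsection{A monotonicity formula}
Define
\begin{equation}
\label{theta}
\Theta=\frac{\sigma'\,\dot U-U'\,\dot\sigma}{N}.
\end{equation}
By Lemma \ref{lem_q} this is a smooth complex function on $S^2$. It vanishes if the deformation is pure gauge. On the equator $x=0$ it equals $\dot\sigma/\sigma$, and so is real there.

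\begin{lemma}
\label{lem_theta}
For $0<|x|<a$ the function $\Theta$ satisfies
\begin{equation}
\label{CR}
\Big(\p_x+\frac iB\p_\phi\Big)\Theta=q\,\big(\Theta-\overline\Theta\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varepsilon=\dot\D(x)$. As $\sigma$ and $U$ depend only on $x$, the linearisation of (\ref{system}) is
\begin{equation}
\label{linsys}
\D\dot\sigma+\varepsilon\sigma'=\overline{\dot U}-(\nu+1)\dot\sigma,\qquad
\D\dot U+\varepsilon U'=-(\nu+2)\dot U-\kappa\dot\sigma .
\end{equation}
Differentiating (\ref{system}) with respect to $x$ and using (\ref{background}) gives
\[
\D\sigma'+\sigma'=\overline U'-(\nu+1)\sigma',\qquad \D U'+U'=-(\nu+2)U'-\kappa\sigma' .
\]
For $x\neq0$ write $\dot\sigma=\chi\sigma'$ and $\dot U=\chi U'+u$, with $\chi$ real. Then (\ref{linsys}) becomes
\begin{equation}
\label{linsys2}
(\D\chi-\chi+\varepsilon)\,\sigma'=\bar u,\qquad
\D u+(\D\chi-\chi+\varepsilon)\,U'=-(\nu+2)u,
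\end{equation}
and so
\begin{equation}
\label{ueq}
\D u+(\nu+2)u+\frac{U'}{\sigma'}\,\bar u=0 .
\end{equation}
This calculation applies to any solution of (\ref{linsys}) with $\dot\sigma$ real, whether or not it comes from a deformation. Since (\ref{system}) is linear, $(\dot\sigma,\dot U,\varepsilon)=(\sigma,U,0)$ is such a solution. Hence $u_0=N/\sigma'$ solves (\ref{ueq}). Following a standard step in the theory of generalised analytic functions \cite{Vekua}, we divide by this particular solution. We have $u=u_0\Theta$, so (\ref{ueq}) gives
\[
u_0\,\D\Theta=\frac{U'}{\sigma'}\,\bar u_0\,\big(\Theta-\overline\Theta\big),
\]
which is (\ref{CR}).
\end{proof}

\begin{prop}
\label{prop_theta}
If the deformation has zero average, then $\Theta=0$.
\end{prop}
\begin{proof}
Write $\Theta=\alpha+i\beta$. The real and imaginary parts of (\ref{CR}) are
\begin{equation}
\label{CRreal}
\alpha_x-\frac{\beta_\phi}{B}=-2(\im q)\,\beta,\qquad
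\beta_x+\frac{\alpha_\phi}{B}=2(\re q)\,\beta .
\end{equation}
Let $\oint$ denote integration over a period of $\phi$, and define
\[
I(x)=\oint\alpha\beta\,\td\phi,\qquad
\rho(x)=x^2\exp\Big(2\int_0^x\Big(\re q(y)-\frac1y\Big)\td y\Big).
\]
When $I'$ is computed from (\ref{CRreal}), the terms containing $B$ are total $\phi$-derivatives and drop out. Since $\rho'=2(\re q)\rho$, we are left with
\begin{equation}
\label{mono}
\Big(\frac I\rho\Big)'=-\frac{2\im q}{\rho}\oint\beta^2\,\td\phi\;\geq\;0\qquad\mbox{for}\quad 0<|x|<a .
\end{equation}

We claim that $I/\rho$ is smooth across the equator. As $\Theta$ is real there, $\beta=x\beta_1$ with $\beta_1$ smooth, and $I(0)=0$. Letting $x\to0$ in the second equation of (\ref{CRreal}) and using $xq\to1$ gives $\beta_1=\alpha_\phi/B$ at $x=0$. Therefore
\[
I'(0)=\frac{1}{B(0)}\oint\alpha\,\alpha_\phi\,\td\phi=0,
\]
which proves the claim.

Thus $I/\rho$ is non-decreasing on $[-a,a]$. The function $\Theta$ is continuous on $S^2$ and has zero mean on every orbit, so it vanishes at the poles. Hence $I(\pm a)=0$, and the right hand side of (\ref{mono}) vanishes identically. Lemma \ref{lem_q} now forces $\beta=0$. By (\ref{CRreal}) the function $\alpha$ is constant, and so it is zero too.
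\end{proof}

\subsection{Deformations with zero average}
We shall now recover the deformation from $\Theta$, using a conformal gauge in which the zeros of $X$ are held fixed as in \cite{CST}.

\begin{prop}
\label{prop_zero}
Suppose that an infinitesimal deformation has zero average, that $\dot g=2vg$ for a function $v$, and that $\dot X$ vanishes at both poles. Then $\dot g=0$ and $\dot X=0$.
\end{prop}
\begin{proof}
By Proposition \ref{prop_theta} we have $\Theta=0$. In particular $\dot\sigma$ vanishes on the equator, so $\chi=\dot\sigma/\sigma'$ is smooth on $S^2$ by Lemma \ref{lem_U}. Moreover $\dot U=\chi U'$, and (\ref{linsys2}) gives $\varepsilon=\chi-\D\chi$.

The vector $\D$ is null, and the null directions depend only on the conformal class. Hence $\dot\D=\gamma\D$, where
\begin{equation}
\label{gamma}
\gamma=\frac{\varepsilon}{x-i}=\frac{\chi}{x-i}-\chi_x-\frac iB\chi_\phi .
\end{equation}
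Varying the relation $g(\D,\overline\D)=2/s$ gives $2v+2\re\gamma=-\chi s'/s$. In terms of $\psi=\chi/B$ this is
\begin{equation}
\label{vpsi}
2v=B'\psi+2B\psi_x .
\end{equation}
Let $G=Bs'/s=\Gamma\sigma'$, so that $\dot s/s=G\psi$ and $\Delta\log s=G'$. By (\ref{divlap}), $\Delta\log s$ is a fixed linear combination of $\sigma$ and $\re U$, so its variation is $\chi G''$. The variation of the Laplacian is $-2v\Delta$. Therefore
\[
\Delta(G\psi)-2vG'=B\psi\,G'' .
\]
Expanding $\Delta(G\psi)=G\Delta\psi+2BG'\psi_x+(BG')'\psi$ and using (\ref{vpsi}) reduces this to $G\Delta\psi=0$. As $G$ vanishes only on the equator, $\psi$ is harmonic away from the poles.

Let $r$ be the distance to a pole. Both $\omega$ and $\dot\omega$ vanish there, so
$\dot\sigma=2\langle\omega,\dot\omega\rangle-2vs=O(r^2)$. Since $B$ is comparable to $r^2$ and $\sigma'(\pm a)\neq0$, the function $\psi$ is bounded. It therefore extends to a harmonic function on $S^2$ and is constant. Its average is zero, so $\psi=0$. Now (\ref{gamma}) and (\ref{vpsi}) give $\dot\D=0$ and $v=0$. The frame $\D$ determines $\omega$, so $\dot X=0$.
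\end{proof}

\subsection{Invariant deformations}
What remains is an infinitesimal version of the classification in \cite{CDKL}.

\begin{proof}[Proof of Theorem \ref{thm_lin}]
There are no non-zero holomorphic quadratic differentials on $S^2$, so every trace-free symmetric tensor is the trace-free part of $\Lie_Vg$ for some $V$. We may therefore assume that $\dot g=2vg$. This condition passes to the invariant part of the deformation and to the part with zero average.

Suppose first that the average is zero. At a pole $\Lie_V\omega=\nabla_V\omega$, and $\nabla\omega$ is invertible by (\ref{prol}), because $w=\sigma'\neq0$ there. A conformal Killing vector $V$ can take any prescribed values at the two poles. Subtracting its average, which vanishes at the poles, does not change these values. Adding a suitable pure gauge deformation thus puts us in the situation of Proposition \ref{prop_zero}, and the original deformation is pure gauge.

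Now suppose that the deformation is invariant. The invariant pairs $g_t=e^{2tv}g$, $\omega_t=\omega+t\dot\omega$ solve (\ref{QEE}) up to $O(t^2)$. With $\td x_t=e^{2tv}\td x$ we have
\[
g_t=\frac{\td x_t^2}{B_t(x_t)}+B_t(x_t)\,\td\phi^2,\qquad
\D_t=\zeta_t(x_t)\Big(\p_{x_t}+\frac{i}{B_t}\p_\phi\Big)
\]
for some functions $B_t$ and $\zeta_t$. The first equation of (\ref{divlap}) gives $\zeta_t'=1+O(t^2)$. So $\zeta_t=x_t-k_t-il_t+O(t^2)$ with real constants $k_t$ and $l_t$, where $k_0=0$ and $l_0=1$. Replacing $(x_t,\phi,B_t)$ by $((x_t-k_t)/l_t,\,l_t\phi,\,B_t/l_t^2)$ makes $\zeta_t=x_t-i+O(t^2)$. To first order, $g_t$ and $\omega_t$ then have the form (\ref{model}) with $B$ replaced by $B_t$, and the trace of (\ref{QEE}) is
\begin{equation}
\label{Bode}
B_t''+\frac{mx}{\Gamma}B_t'+\frac{2m}{\Gamma^2}B_t+2\lambda=O(t^2).
\end{equation}
Hence the derivative of $B_t$ at $t=0$, with its argument held fixed, is
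\[
\dot B=\big(\dot b\,x+\dot c\,F\big)\Gamma^{-\nu}
\]
for constants $\dot b$ and $\dot c$ which depend linearly on the deformation.

The metrics $g_t$ are smooth, so the values of $B_t'$ at the two zeros of $B_t$ add up to zero. The variation of each value is $\dot B'-B''\dot B/B'$. Evaluating $B''(\pm a)$ from (\ref{Bode}) we obtain
\[
\dot b\,\Big(1+\frac{2\lambda a}{B'(a)}\Big)=0 .
\]
The area of $g$ is $A=8\pi a/|B'(a)|$, so the bracket equals $1-\lambda A/4\pi$. By the trace of (\ref{QEE}) and the Gauss--Bonnet theorem this is $(8\pi m)^{-1}\int|X|^2\,\vol_g>0$. Thus $\dot b=0$.

After subtracting a multiple of the tangent to the family (\ref{model}), taken in the same gauge, we also have $\dot c=0$. Then $\dot B=0$, so neither the range of $x_t$ nor the period of the angular coordinate changes to first order. The deformation is therefore the Lie derivative along $\dot x\,\p_x=(\dot x/B)\nabla x$. This vector field is smooth, since $\dot x$ is a smooth function of $x$ which vanishes at $\pm a$. Finally the variation of $c$ is not pure gauge, because $c=\max\sigma$ by Lemma \ref{lem_U}.
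\end{proof}

\section{Local uniqueness}
\label{sec_nonlinear}
In this section we shall prove Theorem \ref{thm_main}. Consider a sequence
\begin{equation}
\label{sequence}
(g_j,X_j,m_j,\lambda_j)\longrightarrow(g,X,m,\lambda)\quad\mbox{in}\quad\mathcal Q,
\end{equation}
with $(g,X)$ axi-symmetric and $0<m\leq2$, and suppose that none of the $(g_j,X_j)$ is axi-symmetric. We shall derive a contradiction, passing to subsequences whenever necessary.

\subsection{Conformal gauge}
The uniformising map of a metric on $S^2$, normalised at three points, depends continuously on the metric in the $C^\infty$ topology \cite{EE}. Pulling back by diffeomorphisms which tend to the identity, we may assume that $g_j=e^{2v_j}g$ with $v_j\to0$. Set $Y_j=-X_j/m_j$. The trace-free part and the trace of (\ref{QEE}) are
\begin{align}
\label{conf1}
&\big(\tfrac12\Lie_{Y_j}g+e^{2v_j}Y_j^\flat\otimes Y_j^\flat\big)_0=0,\\
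\label{conf2}
&e^{-2v_j}\big(R-2\Delta v_j\big)=2\lambda_j+m_jh_j,\qquad h_j=\dv Y_j+2Y_j(v_j)+e^{2v_j}|Y_j|^2,
\end{align}
where all operations refer to $g$, and the subscript $0$ denotes the trace-free part.

If $K$ is a Killing vector of $g$, then $(K(v_j),[K,Y_j])$ solves the linearisation of (\ref{conf1}) and (\ref{conf2}) at $(v_j,Y_j)$. It has zero average under the circle action generated by $K$, and by assumption it is not zero when $K\neq0$.

Call the unknowns of this linearised system $(\dot v,\dot Y)$. The first equation is elliptic of order one in $\dot Y$, and contains $\dot v$ undifferentiated. The second is elliptic of order two in $\dot v$, and contains at most first derivatives of $\dot Y$. The coefficients converge in $C^\infty$. Using the two equations alternately we obtain, for every $k$ and uniformly in $j$,
\begin{equation}
\label{elliptic}
\|\dot v\|_{H^k}+\|\dot Y\|_{H^k}\leq C_k\big(\|\dot v\|_{L^2}+\|\dot Y\|_{L^2}\big).
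\end{equation}

\subsection{Non-trivial limits}
\label{sec_nontrivial}
Suppose that $X\not\equiv0$. Then $(g,X)$ is given by (\ref{model}), and we take $K=\p_\phi$. We saw above that the zeros of $X$ at the poles are non-degenerate. Hence $Y_j$ has two zeros which converge to the poles. Applying M\"obius transformations which tend to the identity, we can arrange that $Y_j$ vanishes at the poles. Then so does $[K,Y_j]$.

Divide $(K(v_j),[K,Y_j])$ by its $L^2$ norm. By (\ref{elliptic}) a subsequence converges in $C^\infty$ to a non-zero pair $(\dot v,\dot Y)$. Then $\dot g=2\dot vg$, $\dot X=-m\dot Y$ is a non-zero infinitesimal deformation of $(g,X)$ with zero average, and $\dot X$ vanishes at the poles. This contradicts Proposition \ref{prop_zero}.

\subsection{Round limits}
\label{sec_round}
Suppose now that $X=0$, so that $g$ is round and $R=2\lambda>0$. None of the $Y_j$ vanishes identically, as otherwise $g_j$ would be round. Put
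\[
t_j=\|Y_j\|_{L^2},\qquad \widehat Y_j=\frac{Y_j}{t_j},\qquad
\widehat h_j=\frac{h_j}{t_j}=\dv\widehat Y_j+2\widehat Y_j(v_j)+t_je^{2v_j}|\widehat Y_j|^2 .
\]
Dividing (\ref{conf1}) by $t_j$ gives a linear elliptic equation for $\widehat Y_j$ whose lower order coefficients tend to zero. So a subsequence of $\widehat Y_j$ converges in $C^\infty$ to a non-zero conformal Killing vector $K$.

The Kazdan--Warner identity \cite{BE} states that on a closed Riemannian surface the derivative of the scalar curvature along a conformal Killing vector integrates to zero. The scalar curvature of $g_j$ is $2\lambda_j+m_jt_j\widehat h_j$. Therefore
\begin{equation}
\label{KW}
\int_{S^2}\xi(\widehat h_j)\,e^{2v_j}\,\vol_g=0
\end{equation}
for all conformal Killing vectors $\xi$ of $g$. Taking $\xi=K$ and passing to the limit gives $\int(\dv K)^2\,\vol_g=0$. Thus $K$ is a Killing vector, and $\widehat h_j\to0$. The two zeros of $K$, which we call the poles, are non-degenerate. As before we may assume that $Y_j$ vanishes at them. Keeping the numbers $t_j$ unchanged, we still have $v_j\to0$ and $\widehat Y_j\to K$.

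Let $\delta_j>0$ be the $L^2$ norm of $(K(v_j),[K,\widehat Y_j])$. The estimate (\ref{elliptic}) also holds for the system written in terms of $(v_j,\widehat Y_j)$, whose coefficients again converge. Hence
\[
\delta_j^{-1}\big(K(v_j),[K,\widehat Y_j]\big)\longrightarrow(\dot v,\dot Y)\neq0
\]
in $C^\infty$, and the limit has zero average. Since $t_j\to0$, the limiting equations say that $\dot Y$ is a conformal Killing vector and that $\Delta\dot v+R\dot v=0$. A conformal Killing vector which vanishes at both poles commutes with $K$, and so equals its own average. Thus $\dot Y=0$.

The identity (\ref{KW}) holds, with $\xi$ fixed, for the pull-back of $(g_j,X_j)$ by the flow of $K$. Differentiating with respect to the flow parameter gives
\[
\int_{S^2}\Big(\xi\big(K(\widehat h_j)\big)+2K(v_j)\,\xi(\widehat h_j)\Big)e^{2v_j}\,\vol_g=0 .
\]
We have $\widehat h_j\to 0$ and $\delta_j^{-1}K(\widehat h_j)\to\dv\dot Y+2K(\dot v)=2K(\dot v)$. Dividing by $\delta_j$ and passing to the limit, we find that $\int\xi(K(\dot v))\,\vol_g=0$ for every conformal Killing vector $\xi$. Now $K(\dot v)$ is a spherical harmonic of degree one, so we may take $\xi$ to be its gradient. It follows that $K(\dot v)=0$. As $\dot v$ has zero average it vanishes, which is a contradiction.

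\begin{proof}[Proof of Theorem \ref{thm_main} and Corollary \ref{cor_main}]
By \S\ref{sec_nontrivial} and \S\ref{sec_round}, every axi-symmetric point of $\mathcal Q$ with $0<m\leq2$ has a neighbourhood consisting of axi-symmetric structures. For $m>2$ and for $m<0$ all solutions are axi-symmetric \cite{CD}. This proves openness.

To prove closedness, let $(g_j,X_j)$ be axi-symmetric and converge to $(g,X)$. Choose generators $K_j$ of the circle actions with unit $L^2$ norm. By the elliptic estimate for the Killing equation a subsequence converges to a non-zero Killing vector of $g$ which commutes with $X$. The closure of its flow in the isometry group is a torus of positive dimension preserving $g$ and $X$, so $(g,X)$ is axi-symmetric.

The corollary follows, since a connected set which meets an open and closed set is contained in it, and all solutions with $m\geq2$ are axi-symmetric \cite{DL,CD}.
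\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKW} E. Bahuaud, S. Gunasekaran, H. K. Kunduri and E. Woolgar.
Deformations of the Kerr-(A)dS near horizon geometry. {\tt arXiv:2310.06186} (2023).

\bibitem{BE} J.-P. Bourguignon and J.-P. Ezin.
Scalar curvature functions in a conformal class of metrics and conformal transformations.
Trans. Amer. Math. Soc. {\bf 301} (1987), 723--736.

\bibitem{CSW} J. Case, Y.-J. Shu and G. Wei.
Rigidity of quasi-Einstein metrics. Diff. Geom. Appl. {\bf 29} (2011), 93--100.

\bibitem{CST} P. T. Chru\'sciel, S. J. Szybka and P. Tod.
Towards a classification of vacuum near-horizons geometries.
Class. Quant. Grav. {\bf 35} (2018), 015002. {\tt arXiv:1707.01118}.

\bibitem{CD} A. Colling and M. Dunajski.
Quasi-Einstein structures and Hitchin's equations. {\tt arXiv:2504.18475} (2025).

\bibitem{CDKL} A. Colling, M. Dunajski, H. Kunduri and J. Lucietti.
New quasi-Einstein metrics on a two-sphere.
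J. Geom. Anal. {\bf 36} (2026), 226. {\tt arXiv:2403.04117}.

\bibitem{DKLS} D. Dobkowski-Ry\l{}ko, W. Kami\'nski, J. Lewandowski and A. Szereszewski.
The near horizon geometry equation on compact 2-manifolds including the general solution for $g>0$.
Phys. Lett. B {\bf 785} (2018), 381--385.

\bibitem{DL} M. Dunajski and J. Lucietti.
Intrinsic rigidity of extremal horizons.
J. Differential Geometry {\bf 132} (2026), 179--201. {\tt arXiv:2306.17512}.

\bibitem{EE} C. J. Earle and J. Eells.
A fibre bundle description of Teichm\"uller theory.
J. Differential Geometry {\bf 3} (1969), 19--43.

\bibitem{JK} J. Jezierski and B. Kami\'nski.
Towards uniqueness of degenerate axially symmetric Killing horizon.
Gen. Rel. Grav. {\bf 45} (2013), 987--1004.

\bibitem{KS} W. Kami\'nski and A. Szereszewski.
Geometric origin of intrinsic rigidity for extremal horizons. {\tt arXiv:2608.30759} (2026).

\bibitem{NR} P. Nurowski and M. Randall.
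Generalized Ricci solitons. J. Geom. Anal. {\bf 26} (2016), 1280--1345.

\bibitem{Vekua} I. N. Vekua. {\em Generalized Analytic Functions}. Pergamon Press (1962).

\end{thebibliography}
\end{document}
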